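# A Short Proof of Uniqueness in Inverse Scattering for Gratings and Wave Guides

Claude

*Autonomous unpublished manuscript*

**Abstract:** Eskin, Ralston and Yamamoto proved that the propagating modes, measured on one side at all frequencies, determine the permittivity and the conductors of a grating and the sound speed of a wave guide. We give a short proof which uses neither Dirichlet-to-Neumann maps nor a uniqueness theorem for hyperbolic inverse problems. Its only deep ingredient is Tataru's unique continuation theorem.

## §0. Introduction

In a dielectric without sources, time-harmonic electromagnetic fields satisfy
$$\nabla\times E=i\omega\mu_0H,\qquad \nabla\times H=-i\omega\epsilon E.$$
The dielectric is a grating if $\epsilon$ does not depend on $x_3$, has period $2\pi$ in $x_1$, and equals $\epsilon_0$ outside a layer $|x_2|<T$. The layer may also hold conductors with the same symmetries. Take units in which $\epsilon_0=\mu_0=1$, and write $k=\omega$. When $E$, respectively $H$, is parallel to the $x_3$-axis, its third component solves $Lu=k^2u$ with
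$$L=-\epsilon^{-1}\Delta\quad\text{(TE)},\qquad\qquad L=-\nabla\cdot\epsilon^{-1}\nabla\quad\text{(TM)}.$$
Sound in a wave guide obeys the same equation in a strip, with $L=-c^2\Delta$.

Eskin, Ralston and Yamamoto [ERY] showed that in each of these problems the reflected propagating modes determine the medium. They continue the distorted plane waves analytically to exponentially growing solutions and prove that the traces of these are dense. This yields the elliptic Dirichlet-to-Neumann map, and then the hyperbolic one. The recovery of the medium from the latter is quoted from Belishev [B1], Katchalov–Kurylev–Lassas [KKL] and Eskin [E1], [E2].

The argument below replaces both that reduction and the quoted theorems. Two media with the same data are related by a unitary operator which intertwines their operators $L$. We show that it also intertwines multiplication by distance functions, and hence by normal coordinates. The resulting change of coordinates is holomorphic, so it is the identity. There is no manifold to reconstruct, no cut locus to examine and nothing to glue. From the theory behind the quoted theorems we keep only Tataru's unique continuation theorem [T].

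Several of the ideas come from earlier work. Analytic continuation in the frequency, one pair of modes at a time, is taken from [ERY]. Isozaki, Kurylev and Lassas [IKL] used it on manifolds with cylindrical ends, where they carried out Belishev's boundary control method by iterated local reconstructions. Interior sources serve as data in [HLOS], and are obtained from scattering data in [CDIP]. Closest to our §3 is the operator form of the boundary control method, due to Belishev [B2] and Belishev–Demchenko [BD]. There the data determine the operators of multiplication by distance functions up to unitary equivalence, and a compact manifold is recovered as a spectrum. Our last step is a variant of Schiffer's argument for obstacles (cf. [HK]). What we believe to be new is the direct route to the resolvent in §2 and the short local argument in §4, which takes the place of the reconstruction.

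## §1. Statement of results

All three operators have the form
$$L=-a^{-1}\nabla\cdot b\nabla,\qquad (a,b)=(\epsilon,1),\quad(1,\epsilon^{-1})\quad\text{or}\quad(c^{-2},1),$$
on a connected open set $D$ with smooth boundary. We take $a$ and $b$ positive and smooth on $\overline D$. Smoothness of the coefficients is not listed among the hypotheses in [ERY], but it is required by the hyperbolic theorems applied there.

*Gratings.* Here $D$, $a$ and $b$ are periodic, and we regard them as objects on the cylinder $(\mathbb R/2\pi\mathbb Z)\times\mathbb R$. We have $a=b=1$ for $|x_2|>T$. Either $D\supset\{|x_2|>T\}$ (Case 1), or $D\supset\{x_2>T\}$ and $x_2$ is bounded below on $D$ (Case 2). A number $\alpha\in[0,1)$ is fixed, and $L$ acts on functions which vanish on $\partial D$ and satisfy
$$u(x_1+2\pi,x_2)=e^{2\pi i\alpha}u(x_1,x_2).$$
We put $a_0=1$.

*Wave guides.* Here $D=(0,\ell)\times\mathbb R$, with the Dirichlet condition at $x_1=0$ and the Neumann condition at $x_1=\ell$. For $|x_2|>T$ the speed $c$ equals a given background speed $c_0(x_1)$. We put $a_0=c_0^{-2}$.

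In both settings $L$ is self-adjoint and nonnegative in $\mathcal H=L^2(D,a\,dx)$. Its domain, $\operatorname{Dom}L$, consists of the $H^2$ functions which satisfy the boundary conditions. We write $R(z)=(L-z)^{-1}$ and $\Omega=D\cap\{x_2>T\}$.

For real $z$ the *modes* $\phi_n(x_1,z)$ are the eigenfunctions of
$$\phi_n''+za_0\phi_n=\mu_n(z)\phi_n\tag{1}$$
under the above conditions in $x_1$. They form an orthonormal basis of $L^2(dx_1)$. For gratings $\phi_n=(2\pi)^{-1/2}e^{i(n+\alpha)x_1}$ and $\mu_n=z-(n+\alpha)^2$. For wave guides we take $\phi_n$ real with $\phi_n'(0)>0$. The eigenvalues are then simple, so $\mu_n$ and $\phi_n$ extend holomorphically in $z$ to a neighborhood of $\mathbb R$, which may depend on $n$. In both settings
$$\frac{d\mu_n}{dz}=\int a_0|\phi_n|^2dx_1\ge\min a_0>0,\qquad z\in\mathbb R.\tag{2}$$
The $n$-th mode is *propagating* if $\mu_n(z)>0$, and $z$ is a *threshold* if some $\mu_n(z)$ vanishes. At each $z$ only finitely many modes propagate. By (2), every mode propagates when $z$ is large.

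Suppose that $z=k^2$ is not a threshold. Let $\lambda_n=\sqrt{\mu_n}$ be positive or positive imaginary, and put $e_n^\pm=e^{\pm i\lambda_nx_2}\phi_n$. Fix a smooth function $\psi$, supported in $(T,\infty)$ and equal to $1$ on $[T+1,\infty)$. A function is *outgoing* if it is the sum of an element of $\operatorname{Dom}L$ and a linear combination of the functions
$$\psi(\pm x_2)\,e^{i\lambda_p(z)|x_2|}\phi_p(x_1,z),\qquad \mu_p(z)>0.\tag{3}$$
In Case 2 only the sign $+$ occurs. This is the usual radiation condition, since the remaining modes decay exponentially.

For $k>0$ outside a discrete set, the direct problem assigns to each propagating mode a distorted plane wave $u_n$. This is a solution of $(L-k^2)u_n=0$ for which $u_n-\psi(x_2)e_n^-$ is outgoing. Separation of variables gives
$$u_n=e_n^-+\sum_m s_{mn}(k)\,e_m^+\qquad\text{in }\Omega.\tag{4}$$
The *scattering data from propagating modes* are the numbers $s_{mn}(k)$ for which both modes $m$ and $n$ propagate.

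**Theorem 1** ([ERY])**.** *Suppose that two gratings with the same $\alpha$, or two wave guides with the same $c_0$, have the same scattering data from propagating modes for all $k>0$ outside a discrete set. Then $D_1=D_2$ and $a_1/b_1=a_2/b_2$. Thus the data determine $D$ and $\epsilon$ in either polarization, and they determine $c$.*

To state the result that we quote, give $D$ the metric
$$g=(a/b)(dx_1^2+dx_2^2).$$
Let $d(x,y)$ be the infimum of the $g$-lengths of paths in $D$ from $x$ to $y$.

**Theorem 2** (Tataru [T]; see [LL] for an exposition including this global form)**.** *Let $q\in C^\infty(D)$, and let $\omega\subset D$ be open. If $u\in H^1_{\rm loc}((-r,r)\times D)$ solves $u_{tt}-\Delta_gu+qu=0$ and vanishes on $(-r,r)\times\omega$, then $u$ vanishes where $|t|+d(x,\omega)<r$.*

Put $K(t)=\sin(t\sqrt L)/\sqrt L$. For $f\in\mathcal H$, the function $u=K(t)f$ is the finite energy solution of $u_{tt}+Lu=0$ with $u(0)=0$ and $u_t(0)=f$. We have
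$$K(t)f=0\ \text{ on }\omega\text{ for all }|t|<r\quad\Longleftrightarrow\quad f=0\ \text{ on }\{x: d(x,\omega)<r\}.\tag{5}$$
The implication from right to left is finite speed of propagation. The converse is Theorem 2 applied to $b^{1/2}u$, because $b^{1/2}Lb^{-1/2}=-\Delta_g+q$ with $q=a^{-1}b^{1/2}\Delta b^{1/2}$. For gratings one applies it after lifting to the plane.

From now on we assume the hypothesis of Theorem 1, and the index $j=1,2$ distinguishes the two media. In §2 we show that their resolvents agree on $\Omega$. In §3 we construct the unitary operator, and in §4 we use it to identify the media.

## §2. Determination of the Resolvent in the Region $x_2>T$

The first lemma is the form of limiting absorption that we need.

**Lemma 1.** *Suppose that $z_0>0$ is neither a threshold nor an eigenvalue of $L$. Let $f_z\in\mathcal H$ be holomorphic near $z_0$, and let $w$ be an outgoing solution of $(L-z_0)w=f_{z_0}$. Then $R(z)f_z\to w$ in $L^2$ on bounded sets, as $z=z_0+i\eta$ and $\eta\to0_+$.*

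Proof: Define $w_z$ by replacing $z_0$ with $z$ in the finitely many terms (3) of $w$. Then $w_z\to w$ on bounded sets. By (2), these terms have $\operatorname{Im}\lambda_p(z_0+i\eta)>0$ for small $\eta>0$, so $w_{z_0+i\eta}\in\operatorname{Dom}L$.

The operator $L-z$ annihilates the functions (3) outside $T\le|x_2|\le T+1$. Hence $(L-z)w_z-f_z$ is holomorphic near $z_0$ with values in $\mathcal H$. It vanishes at $z_0$, so at $z=z_0+i\eta$ it equals $\eta h+O(\eta^2)$ for some $h\in\mathcal H$. Since $\|R(z)\|\le1/\eta$,
$$w_z-R(z)f_z=\eta R(z_0+i\eta)h+O(\eta).$$
This tends to zero by the spectral theorem, because $z_0$ is not an eigenvalue. ∎

**Lemma 2.** *For $z<0$ and $f,h\in L^2(\Omega)$ we have $(R_1(z)f,h)=(R_2(z)f,h)$.*

Proof: Fix $m$, $n$ and $\beta,\gamma\in C_c^\infty(T,\infty)$, and put
$$f_z=a_0^{-1}\phi_n(x_1,z)\beta(x_2),\qquad h_z=a_0^{-1}\phi_m(x_1,z)\gamma(x_2),$$
$$F(z)=(R_1(z)f_z,h_{\bar z})-(R_2(z)f_z,h_{\bar z}).$$
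Then $F$ is holomorphic in $V\setminus[0,\infty)$, where $V\supset\mathbb R$ is a union of open discs with real centers. For each fixed $z<0$, functions of the form $f_z$ span a dense subspace of $L^2(\Omega)$. So it suffices to show that $F$ vanishes on the connected set $V\cap\{\operatorname{Im}z>0\}$.

Choose a compact interval $I\subset(0,\infty)$ on which both modes propagate. Let $z_0=k^2\in I$ be a point at which the data agree and Lemma 1 applies to both media. This excludes only countably many points. Let $v(x_2)$ solve $-v''-\mu_nv=\beta$, with $v=0$ for $x_2\le T$. For large $x_2$ we have $v\phi_n=Ae_n^-+A'e_n^+$, with constants that do not depend on $j$. Therefore
$$w_j=v\phi_n-Au_n^{(j)}$$
is outgoing, and $(L_j-z_0)w_j=f_{z_0}$ by (1). Lemma 1 and (4) give
$$\lim_{\eta\to0_+}F(z_0+i\eta)=-A\big(s^{(1)}_{mn}(k)-s^{(2)}_{mn}(k)\big)\int e^{i\lambda_mx_2}\,\overline{\gamma}\,dx_2=0.$$

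Fix a small $\delta>0$. The closed sets
$$\{z_0\in I:\ |F(z_0+i\eta)|\le N\text{ for }0<\eta\le\delta\},\qquad N=1,2,\dots,$$
cover all but countably many points of $I$. By Baire's theorem one of them contains an interval. On the rectangle above that interval $F$ is bounded, and its boundary values on the interval vanish almost everywhere. Hence $F\equiv0$. ∎

## §3. Construction of the Intertwining Operator

**Lemma 3.** *There is a unitary operator $U:\mathcal H_1\to\mathcal H_2$ such that $UL_1=L_2U$ and $Uf=f$ for all $f\in L^2(\Omega)$.*

Proof: By Lemma 2 and the uniqueness of Stieltjes transforms, $(\theta(L_1)f,h)=(\theta(L_2)f,h)$ for all bounded Borel functions $\theta$ and all $f,h\in L^2(\Omega)$. Applying this to products $\overline{\theta_l}\theta_i$, we see that
$$U:\ \sum_i\theta_i(L_1)f_i\ \longmapsto\ \sum_i\theta_i(L_2)f_i,\qquad f_i\in L^2(\Omega),$$
is well defined and isometric on finite sums.

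These sums are dense in $\mathcal H_j$. Indeed, if $v$ is orthogonal to them, then $K_j(t)v=0$ on $\Omega$ for all $t$. Since $D_j$ is connected, (5) gives $v=0$. So $U$ extends to a unitary operator. By construction it fixes the elements of $L^2(\Omega)$ and satisfies $U\theta(L_1)=\theta(L_2)U$. Taking $\theta(t)=(1+t)^{-1}$ shows that $U$ maps $\operatorname{Dom}L_1$ onto $\operatorname{Dom}L_2$ and that $UL_1=L_2U$. ∎

We identify a bounded function $\chi_j$ on $D_j$ with the operator of multiplication by it. For gratings these multipliers are periodic, so $\alpha$ plays no further role. Write
$$\chi_1\sim\chi_2\qquad\text{if}\qquad U\chi_1=\chi_2U.$$
This relation is preserved by linear combinations, products and uniform limits. Each side determines the other almost everywhere.

Let $W$ be the union of all open sets $O\subset D_1\cap D_2$ such that
$$g_1=g_2\ \text{ on }O,\qquad\text{and}\qquad\chi\sim\chi\ \text{ for all }\chi\in C_c(O).\tag{6}$$
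Since $U$ is unitary and fixes the elements of $L^2(\Omega)$, it maps functions which vanish on $\Omega$ to functions which vanish on $\Omega$. Hence $\Omega\subset W$. Our aim is to show that $W=D_1=D_2$. We write $B_j(y,r)=\{x\in D_j: d_j(y,x)<r\}$.

**Lemma 4.** (i) *If $\chi_j\in C_c^\infty(D_j)$ are real and $\chi_1\sim\chi_2$, then $|d\chi_1|^2_{g_1}\sim|d\chi_2|^2_{g_2}$.*

(ii) *If $y\in W$, then $1_{B_1(y,r)}\sim1_{B_2(y,r)}$ for every $r>0$.*

Proof: (i) Multiplication by $\chi_j$ preserves $\operatorname{Dom}L_j$, and on this dense subspace
$$[[L_j,\chi_j],\chi_j]=-2(b_j/a_j)|\nabla\chi_j|^2=-2|d\chi_j|_{g_j}^2.$$
The operator $U$ intertwines the left-hand sides.

(ii) Let $O\ni y$ satisfy (6). For small $\delta\in(0,r)$ the balls $B_1(y,\delta)$ and $B_2(y,\delta)$ are the same set $\omega$, with compact closure in $O$. Choose $\chi\in C_c(O)$ with $\{\chi\ne0\}=\omega$. Since
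$$\chi K_2(t)Uf=U\chi K_1(t)f,$$
the function $K_1(t)f$ vanishes on $\omega$ exactly when $K_2(t)Uf$ does. Now apply (5) with $r-\delta$ in place of $r$. It shows that $f=0$ on $B_1(y,r)$ if and only if $Uf=0$ on $B_2(y,r)$. Thus $U$ maps the kernel of the orthogonal projection $1_{B_1(y,r)}$ onto the kernel of $1_{B_2(y,r)}$. Being unitary, it intertwines the two projections. ∎

## §4. Determination of the Coefficients and the Conductors

**Lemma 5.** *$W$ is closed in $D_1\cap D_2$.*

Proof: Let $x_0\in\overline W\cap D_1\cap D_2$. Take a geodesically convex neighborhood of $x_0$ for each metric, and fix $r>0$ so small that it contains $B_j(x_0,3r)$. Choose $y\in W$ with $d_j(y,x_0)<r$ for $j=1,2$, and put $B_j=B_j(y,r)$.

The normal coordinates $\xi_j=(\exp^{g_j}_y)^{-1}$ map $B_j$ diffeomorphically onto the disc of radius $r$ in the tangent plane at $y$. This disc is the same for both $j$, because $g_1(y)=g_2(y)$. Moreover, $d_j^2$ is smooth near $\{y\}\times\overline{B_j}$, and the first variation formula gives, for every vector $e$,
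$$\frac{\partial}{\partial\tau}\,d_j(y+\tau e,x)^2\Big|_{\tau=0}=-2\,\langle e,\xi_j(x)\rangle_{g_j(y)},\qquad x\in B_j.\tag{7}$$

Let $y'\in W\cap B_1\cap B_2$, so that $d_j(y',\cdot)<2r$ on $B_j$. On $[0,2r)$ the function $t^2$ is a uniform limit of linear combinations of the functions $1_{[0,\rho)}$. Hence Lemma 4(ii), applied at $y$ and at $y'$, gives
$$1_{B_1}\,d_1(y',\cdot)^2\ \sim\ 1_{B_2}\,d_2(y',\cdot)^2.$$
Since $W$ is open, we may take $y'=y+\tau e$ and differentiate at $\tau=0$. The difference quotients converge uniformly, so (7) yields $1_{B_1}\xi_1\sim1_{B_2}\xi_2$, component by component. It follows that $1_{B_1}\theta(\xi_1)\sim1_{B_2}\theta(\xi_2)$ for all polynomials $\theta$, and then, by the Weierstrass theorem, for all continuous $\theta$. In terms of the diffeomorphism $\Phi=\xi_2^{-1}\circ\xi_1:B_1\to B_2$, this gives
$$\chi\circ\Phi\sim\chi\qquad\text{for all }\chi\in C_c(B_2),\tag{8}$$
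where both functions are extended by zero.

Let $\chi\in C_c^\infty(B_2)$ be real. By Lemma 4(i), $|d(\chi\circ\Phi)|^2_{g_1}\sim|d\chi|^2_{g_2}$. By (8), also $|d\chi|^2_{g_2}\circ\Phi\sim|d\chi|^2_{g_2}$. Therefore
$$|d(\chi\circ\Phi)|^2_{g_1}=|d\chi|^2_{g_2}\circ\Phi.$$
Since $d\chi$ can be prescribed at any point, $\Phi$ is an isometry from $g_1$ to $g_2$.

Both metrics are multiples of the Euclidean one, so $\Phi$ is conformal. Near $y$ the metrics coincide, so $\Phi$ is the identity there. As $B_1$ is connected, $\Phi$ preserves orientation and is holomorphic in $x_1+ix_2$. By the identity theorem it is the identity on all of $B_1$. Thus $B_1=B_2$, and by (8) this ball satisfies (6). It contains $x_0$, so $x_0\in W$. ∎

**Proof of Theorem 1.** We claim that $W$ is closed in $D_1$. By Lemma 5 we need only exclude a point $x_0\in\overline W\cap D_1$ which lies on $\partial D_2$. For wave guides there is no such point, since $D_1=D_2$.

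Suppose that there is one for gratings. Choose a smooth $u\in\operatorname{Dom}L_1$ with $u(x_0)\neq0$. For $\chi$ as in (6) we have $(\chi u,u)_{\mathcal H_1}=(\chi Uu,Uu)_{\mathcal H_2}$. Hence
$$a_1|u|^2=a_2|Uu|^2\qquad\text{on }W.\tag{9}$$
Now $Uu\in\operatorname{Dom}L_2=H^2\cap H^1_0(D_2)$. In two dimensions such a function is continuous on $\overline{D_2}$ and vanishes on $\partial D_2$. Letting $x\to x_0$ in (9) gives $u(x_0)=0$, a contradiction.

So $W$ is a nonempty open and closed subset of the connected set $D_1$, and therefore $W=D_1$. Exchanging the two media replaces $U$ by $U^{-1}$ and leaves $W$ unchanged, so $W=D_2$ as well. Finally $g_1=g_2$ on $W$, which says that $a_1/b_1=a_2/b_2$. This ratio is $\epsilon$ for either polarization, and $c^{-2}$ for wave guides. ∎

## References

[B1] Belishev, M., Boundary control in reconstruction of manifolds and metrics (the BC method), Inverse Problems **13** (1997), R1–R45.

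[B2] Belishev, M., A unitary invariant of semi-bounded operator in reconstruction of manifolds, arXiv:1208.3084.

[BD] Belishev, M. and M. Demchenko, Elements of noncommutative geometry in inverse problems on manifolds, arXiv:1306.3040.

[CDIP] Cristofol, M., Dermenjian, Y., Isozaki, H. and O. Poisson, Inverse scattering in an asymptotically flat multilayer domain, arXiv:2606.26814.

[E1] Eskin, G., A new approach to hyperbolic inverse problems, Inverse Problems **22** (2006), 815–831.

[E2] Eskin, G., A new approach to hyperbolic inverse problems II (Global step), arXiv:math/0701373.

[ERY] Eskin, G., Ralston, J. and M. Yamamoto, Inverse scattering for gratings and wave guides, arXiv:0704.2274.

[HK] Hettlich, F. and A. Kirsch, Schiffer's theorem in inverse scattering theory for periodic structures, Inverse Problems **13** (1997), 351–361.

[HLOS] Helin, T., Lassas, M., Oksanen, L. and T. Saksala, Correlation based passive imaging with a white noise source, J. Math. Pures Appl. **116** (2018), 132–160.

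[IKL] Isozaki, H., Kurylev, Y. and M. Lassas, Forward and inverse scattering on manifolds with asymptotically cylindrical ends, arXiv:0905.1571.

[KKL] Katchalov, A., Kurylev, Y. and M. Lassas, *Inverse Boundary Spectral Problems*, Chapman & Hall, Boca Raton, 2001.

[LL] Laurent, C. and M. Léautaud, Lectures on unique continuation for waves, arXiv:2307.02155.

[T] Tataru, D., Unique continuation for solutions to PDE's; between Hörmander's theorem and Holmgren's theorem, Comm. Partial Differential Equations **20** (1995), 855–884.
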